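\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mpP}{\mathsf{P}}
\newcommand{\hl}{\operatorname{hl}}
\newcommand{\Dih}{\operatorname{Dih}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\arr}{\rightarrow}

\title{Graph incidence groups are large or virtually abelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graph incidence groups are the solution groups of those linear system games in
which each variable occurs in two equations. Paddock, Russo, Silverthorne, and
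Slofstra showed that their quotient closed properties are governed by forbidden
minors, and found the minors for finiteness and abelianness. We prove a
dichotomy. If a graph contains one of five explicit minors, then a finite index
subgroup of its group maps onto a nonabelian free group. Otherwise the group is
virtually $\Z^d$, where $d \leq 10$ is the number of pairs of disjoint cycles in
the graph. This gives the forbidden minors for amenability, solvability, and
property (T), and determines which graph incidence groups have any given
quotient closed property that is invariant under commensurability. We also find
a graph incidence group with no finite complete rewriting system. These results
settle all three problems posed at the end of the paper of Paddock et al.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The perfect commuting-operator strategies of the nonlocal game attached to a
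linear system over $\Z_2$ are described by a finitely presented group, the
solution group of the system \cite{CLS17}. Little can be said about these groups
in general. Every finitely presented group embeds in one \cite{Slo20}, and van
Dobben de Bruyn and Slofstra have shown that Markov properties such as
finiteness are undecidable for them \cite{DS26}.

The situation is better for the incidence system of a graph $G$ with a colouring
$b : V(G) \arr \Z_2$. Its solution group $\Gamma(G,b)$ is called a \emph{graph
incidence group}. For connected $G$ and odd $b$, Arkhipov proved that the game
has a perfect quantum strategy exactly when $G$ is nonplanar \cite{Ark12}.
Paddock, Russo, Silverthorne, and Slofstra \cite{PRSS} observed that minor
operations induce surjections of graph incidence groups. They deduced from the
Robertson-Seymour theorem that, for connected graphs, each quotient closed
property of $\Gamma(G,b)$ has a finite list of forbidden minors. That argument
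does not produce the list. They found it for abelianness, and for finiteness:

\begin{theorem}[{\cite[Theorem 1.4]{PRSS}}]\label{thm:finite}
    $\Gamma(G,b)$ is finite exactly when neither $C_2 \sqcup C_2$ nor $K_{3,6}$
    is a minor of $G$.
\end{theorem}

Here $C_2$ is the cycle of length two. The analysis in \cite[Section 5]{PRSS}
also shows that these finite groups are $2$-groups. That paper ends with three
problems: to find the forbidden minors for amenability, to find them for
property (T), and to decide whether some graph incidence group has no complete
rewriting system. We are not aware of later progress on these problems. The
closest later work is that of Slofstra and Zhang \cite{SZ24}, who use small
cancellation to construct operator solutions of incidence systems with large
degree and girth.

We solve all three problems. The first two follow from a description of the
infinite graph incidence groups. Let $\Theta$ consist of two vertices joined by
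three edges, let $B$ consist of two copies of $C_2$ sharing one vertex, and set
\begin{equation*}
    \mcF = \{\, C_2 \sqcup C_2 \sqcup C_2,\quad C_2 \sqcup \Theta,\quad
        C_2 \sqcup B,\quad K_{3,6},\quad K_{4,4} \,\}.
\end{equation*}
We say that $G$ \emph{avoids} a set of graphs if none of them is a minor of $G$.
Let $d(G)$ be the number of unordered pairs of vertex disjoint cycles in $G$. A
group is \emph{large} if it has a finite index subgroup mapping onto the free
group $F_2$.

\begin{theorem}\label{thm:main}
    Let $(G,b)$ be a $\Z_2$-coloured graph, not necessarily connected.
    \begin{enumerate}[(a)]
        \item If $G$ has a minor in $\mcF$, then $\Gamma(G,b)$ is large.
        \item If $G$ avoids $\mcF$, then $\Gamma(G,b)$ is polycyclic and has a
            finite index subgroup isomorphic to $\Z^{d(G)}$. Furthermore
            $d(G) \leq 10$.
    \end{enumerate}
\end{theorem}

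No graph in $\mcF$ is a minor of another, so the list cannot be shortened. The
bound $10$ is attained by $K_6$. The first two problems of \cite{PRSS} are
answered by the next two corollaries.

\begin{cor}\label{cor:amenable}
    For $\Gamma(G,b)$, each of the following properties holds if and only if
    $G$ avoids $\mcF$: being amenable, being solvable, being virtually abelian,
    having subexponential growth, and not containing $F_2$.
\end{cor}

\begin{cor}\label{cor:T}
    $\Gamma(G,b)$ has property (T) if and only if it is nilpotent, if and only
    if it is finite, if and only if $G$ avoids $C_2 \sqcup C_2$ and $K_{3,6}$.
\end{cor}

Call a property of finitely generated groups \emph{virtual} if a group has it
exactly when any given finite index subgroup has it. We can treat all quotient
closed virtual properties at once.

\begin{cor}\label{cor:virtual}
    Let $\mpP$ be a quotient closed virtual property which holds for some, but
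    not all, graph incidence groups. Then there is an integer $0 \leq k \leq 10$
    such that $\Gamma(G,b)$ has $\mpP$ if and only if $G$ avoids $\mcF$ and
    $d(G) \leq k$.
\end{cor}

For the third problem, the Petersen graph is proposed in \cite{PRSS} as a
candidate. By Theorem \ref{thm:main} its group is polycyclic and virtually
$\Z^6$, so it does have a finite complete rewriting system over a suitable
generating set \cite{GS93}. A slightly bigger graph works instead.

\begin{theorem}\label{thm:rewriting}
    There is a simple graph $G_*$ with $14$ vertices and $24$ edges such that
    $\Gamma(G_*,0)$ is not of type $\FP_3$. This group has no finite complete
    rewriting system over any generating set, and neither does the uncoloured
    group $\Gamma(G_*)$.
\end{theorem}

The proof of Theorem \ref{thm:finite} rests on Lov\'asz's description of the
graphs without two disjoint cycles \cite{Lov65}. We need to understand the
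graphs in which at most one cycle is disjoint from any given cycle. Rather than
listing them, we remove short cycles by $\Delta$-$Y$ moves and control the effect
on the group. This leaves only subgraphs of $K_{4,4}$ and minors of the Petersen
graph. For cubic graphs, the uncoloured graph incidence group is a universal
representation group in the sense of Ivanov, Pasechnik, and Shpectorov
\cite{IPS96}, and the Petersen case is close to the subject of Meixner's paper
\cite{Mei97}. We give a direct proof of that case, but make no claim of
priority for it.

Section \ref{sec:groups} contains the background. We show that the graphs in
$\mcF$ have large groups in Section \ref{sec:large}, and treat the two basic
virtually abelian examples in Section \ref{sec:tame}. Theorem \ref{thm:main} and
its corollaries are proved in Section \ref{sec:thin}, and Theorem
\ref{thm:rewriting} in Section \ref{sec:rewriting}. Section \ref{sec:open}
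records what remains open.

\section{Graph incidence groups and disjoint cycles}\label{sec:groups}

Graphs are finite and may have multiple edges. Disjoint always means vertex
disjoint. The group $\Gamma(G)$ has a generator $x_e$ with $x_e^2=1$ for each
edge $e$. At each vertex, the generators of the incident edges commute and have
product $1$. The group $\Gamma(G,b)$ has an additional central generator $J$ with
$J^2=1$, and the product at $v$ is $J^{b(v)}$. Thus
$\Gamma(G) = \Gamma(G,b)/\langle J \rangle$ and
$\Gamma(G,0) = \Gamma(G) \times \Z_2$, and we can work with $\Gamma(G)$ almost
throughout. We use the following facts from \cite[Sections 2, 3, and 5]{PRSS}.
\begin{enumerate}[(F1)]
    \item If $H$ is a minor of $G$, then $\Gamma(G)$ maps onto $\Gamma(H)$. For
        deletion of $e$, the map sends $x_e \mapsto 1$. For deletion of $e$, and
        for contraction of an edge $e$ with no parallel edge, it sends
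        $x_f \mapsto x_f$ for all $f \neq e$.
    \item The group of a disjoint union is the free product of the groups of
        the components.
    \item Subdividing an edge, or deleting a vertex of degree at most one, does
        not change $\Gamma(G)$.
\end{enumerate}
In proofs it is convenient to allow loops. A loop is a cycle of length one, and
counts twice in both the degree and the product relation at its vertex. By (F3),
this convention gives the same group as subdividing the loop. A \emph{chord} of a
cycle $C$ is an edge outside $C$ with all its ends on $C$, so loops and parallel
edges can be chords.

\subsection{Dihedral quotients}

Let $\Dih_\infty = \langle \sigma,\tau : \sigma^2=\tau^2=1\rangle$, and let
$\Pi(G)$ be the set of unordered pairs of disjoint cycles of $G$. For each
$\pi = \{C,C'\} \in \Pi(G)$, there is a surjection
$\rho_\pi : \Gamma(G) \arr \Dih_\infty$ sending the edges of $C$ to $\sigma$, the
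edges of $C'$ to $\tau$, and all other edges to $1$. Let
\begin{equation*}
    \rho = (\rho_\pi)_{\pi} : \Gamma(G) \arr \Dih_\infty^{d(G)}.
\end{equation*}
We write $\hl(\Phi)$ for the Hirsch length of a polycyclic group $\Phi$. Recall
that polycyclic groups are closed under subgroups, quotients, and extensions,
that $\hl$ is additive in extensions, and that polycyclic groups are virtually
torsion-free \cite{Seg83}.

\begin{lemma}\label{lem:rank}
    If $N$ is normal in $\Gamma(G)$, then $\hl(\rho(N))$ is the number of
    $\pi \in \Pi(G)$ with $\rho_\pi(N) \neq 1$.
\end{lemma}
\begin{proof}
    Let $T$ be the intersection of $\rho(N)$ with the translation subgroup
    $\Z^{d(G)}$, so that $T$ has finite index in $\rho(N)$. Nontrivial normal
    subgroups of $\Dih_\infty$ are infinite. Hence $T$ has nonzero projection to
    coordinate $\pi$ exactly when $\rho_\pi(N) \neq 1$. The group $\Gamma(G)$
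    acts by conjugation on the coordinate $\{C,C'\}$ through the character
    sending $x_e$ to $-1$ if $e \in E(C \cup C')$, and to $1$ otherwise. These
    characters are pairwise distinct, so the invariant subspace $T \otimes \Q$
    is a sum of coordinate lines.
\end{proof}

\subsection{The subgroup around a cycle}

For a cycle $D$ of $G$, let $Q_D \leq \Gamma(G)$ be generated by the $x_f$ such
that $f \notin E(D)$ and $f$ has an end on $D$.

\begin{lemma}\label{lem:around}
    Let $D$ be a cycle of $G$.
    \begin{enumerate}[(a)]
        \item If $G \setminus V(D)$ is a forest, then $Q_D$ has index at most
            two in $\Gamma(G)$.
        \item If $D$ is chordless and $G \setminus V(D)$ is a cycle, then $Q_D$
            is normal, and $\Gamma(G)/Q_D$ is a quotient of $\Dih_\infty$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    If $e,e'$ are consecutive edges of $D$, then $x_e x_{e'} \in Q_D$ by the
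    relation at their common vertex. So the $x_e$ with $e \in E(D)$ lie in a
    single coset of $Q_D$. Let $x_f$ be a generator of $Q_D$, and choose
    $e' \in E(D)$ sharing a vertex with $f$. For $e \in E(D)$, write
    $x_e = q x_{e'}$ with $q \in Q_D$. Then
    $x_e x_f x_e^{-1} = q x_f q^{-1}$. Hence $x_e$ normalizes $Q_D$.

    In case (a), the relation at a leaf of the forest puts the generator of its
    forest edge in $Q_D$. Removing leaves one at a time, as in
    \cite[Subsection 5.1]{PRSS}, we see that $Q_D$ contains the generators of
    all the forest edges. Thus $\Gamma(G) = Q_D \langle x_e \rangle$ for any
    $e \in E(D)$. In case (b), let $D' = G \setminus V(D)$. Then $Q_D = Q_{D'}$,
    so every generator normalizes $Q_D$. The quotient is generated by one edge
    of $D$ and one edge of $D'$.
\end{proof}

\section{Large graph incidence groups}\label{sec:large}

A group is large if and only if a finite index subgroup is large, and any group
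with a large quotient is large.

\begin{defn}
    A graph $G$ is \emph{thin} if $G \setminus V(C)$ contains at most one cycle
    for every cycle $C$ of $G$.
\end{defn}

\begin{lemma}\label{lem:notthin}
    If a loopless graph $G$ is not thin, then it has one of
    $C_2 \sqcup C_2 \sqcup C_2$, $C_2 \sqcup \Theta$, and $C_2 \sqcup B$ as a
    minor. These three graphs have large groups.
\end{lemma}
\begin{proof}
    Two distinct cycles are disjoint, or share exactly one vertex, or contain a
    subdivision of $\Theta$ in their union. This gives the first claim. Since
    $\Gamma(C_2) = \Z_2$ and $\Gamma(\Theta) \cong \Gamma(B) \cong \Z_2^2$, the
    three groups are $\Z_2 * \Z_2 * \Z_2$, $\Z_2 * \Z_2^2$, and $\Z_2 * \Z_2^2$.
    Each has a nonabelian free subgroup of finite index.
\end{proof}

One auxiliary group handles both $K_{4,4}$ and $K_{3,6}$. Let $V = \Z_2^2$. Let
$\Lambda$ be generated by involutions $p_j, q_j$ for $j \in V$, with relations
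\begin{equation*}
    [p_j,p_k] = [q_j,q_k] = [p_j,q_j] = 1 \quad (j,k \in V), \qquad
    \prod_{j \in V} p_j = \prod_{j \in V} q_j = 1.
\end{equation*}

\begin{lemma}\label{lem:Lambda}
    $\Lambda$ is large.
\end{lemma}
\begin{proof}
    Let $M = V * \langle c : c^2=1 \rangle$, and write $t_j \in M$ for the
    element $j \in V$. Let $\epsilon$ be the involution exchanging the factors
    of $M \times M$. In $(M \times M) \rtimes \langle \epsilon \rangle$, consider
    the involutions
    \begin{equation*}
        P_j = (t_j,t_j)\epsilon, \qquad Q_j = (c t_j, t_j c)\epsilon.
    \end{equation*}
    We have
    \begin{equation*}
        P_j P_k = (t_{j+k},t_{j+k}), \qquad
        Q_j Q_k = (c t_{j+k} c, t_{j+k}), \qquad
        P_j Q_j = (c, t_j c t_j).
    \end{equation*}
    These products all square to $1$, which gives the commutation relations of
    $\Lambda$. The first two depend only on $j+k$, which gives the product
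    relations. So $p_j \mapsto P_j$, $q_j \mapsto Q_j$ is a homomorphism. The
    preimage of $M \times M$ has index two in $\Lambda$, and maps onto the large
    group $M$ under the first projection.
\end{proof}

A homomorphism from $\Gamma(K_{m,n})$ is the same as an $n \times m$ array of
elements squaring to $1$, in which the entries of each row and of each column
commute and have product $1$. The device of repeating rows in the next proof
comes from \cite[Subsection 5.3]{PRSS}.

\begin{prop}\label{prop:large}
    $\Gamma(K_{4,4})$ and $\Gamma(K_{3,6})$ are large.
\end{prop}
\begin{proof}
    The array with two rows $(p_j)_{j \in V}$ and two rows $(q_j)_{j \in V}$
    gives a surjection $\Gamma(K_{4,4}) \arr \Lambda$.

    For $K_{3,6}$, let $\Lambda'$ be a copy of $\Lambda$ with generators
    $p_j',q_j'$. Let $A = \langle y \rangle \times \langle z \rangle \times
    \{t_j : j \in V\} \cong \Z_2^4$ act on $\Lambda \times \Lambda'$ as follows:
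    $y$ exchanges the letters $p$ and $q$, $z$ exchanges the two factors, and
    $t_j$ adds $j$ to all indices. Put
    $\Phi = (\Lambda \times \Lambda') \rtimes A$ and $s = p_0$. Consider the
    $6 \times 3$ array with rows
    \begin{equation*}
        (a,\ sas,\ asas), \qquad \text{where $a$ runs through } y,\ y,
        \text{ and } z t_j \ (j \in V).
    \end{equation*}
    The entries of the first column commute and have product $1$, and the second
    column is conjugate to the first. The entries of the third column are
    $q_0 p_0$ (twice) and $p_j' p_0$ for $j \in V$. The involutions $p_0$,
    $q_0$, and $p_j'$ pairwise commute, so these entries are commuting
    involutions. Their product is $\prod_j p_j' = 1$. In each row the third
    entry is an involution and is the product of the first two, so the row
    relations also hold.

    We obtain a homomorphism $\Gamma(K_{3,6}) \arr \Phi$ with image
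    $\langle A, sAs \rangle$. This subgroup is normalized by $s$, and
    $\Phi = \langle A, s\rangle$, so it has index at most two in $\Phi$. By
    Lemma \ref{lem:Lambda}, $\Phi$ is large.
\end{proof}

In particular, this shows by hand that $\Gamma(K_{3,6})$ is infinite, which was
proved in \cite{PRSS} with a computer-generated rewriting system.

\section{Two virtually abelian examples}\label{sec:tame}

\begin{defn}
    A graph $G$ is \emph{tame} if $\Gamma(G)$ is polycyclic and
    $\hl(\Gamma(G)) \leq d(G)$.
\end{defn}

If $G$ is tame, then Lemma \ref{lem:rank} with $N = \Gamma(G)$ shows that
$\hl(\Gamma(G)) = d(G)$. Hence $\rho$ has finite kernel and finite index image.
Tame graphs are thin by Lemma \ref{lem:notthin}.

\begin{lemma}\label{lem:tameminor}
    Let $G$ be tame and loopless, and let $H$ be obtained by deleting an edge
    $e$, or by contracting an edge $e$ with no parallel edge. Then $H$ is tame.
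\end{lemma}
\begin{proof}
    Let $N$ be the kernel of $\Gamma(G) \arr \Gamma(H)$. Since $\ker \rho$ is
    finite, Lemma \ref{lem:rank} shows that $\hl(\Gamma(H))$ is the number of
    $\pi = \{C,C'\}$ with $\rho_\pi(N)=1$. It suffices to map these pairs
    injectively to $\Pi(H)$.

    For deletion, $x_e \in N$, so such a pair does not use $e$. For contraction,
    suppose $e$ joins $u \in V(C)$ to $v \in V(C')$. Choose $f \in E(C)$ at $u$
    and $g \in E(C')$ at $v$. Then $[x_f,x_g] \in N$ and
    $\rho_\pi([x_f,x_g]) \neq 1$. So if $\rho_\pi(N)=1$, then $e$ does not join
    $C$ to $C'$. It is not a chord of either cycle, since $G$ is thin. Thus
    $\pi$ gives a pair of disjoint cycles in $H$. Distinct pairs stay distinct,
    because two subgraphs with even degrees cannot differ in just the edge $e$.
\end{proof}

\subsection{The graph $K_{4,4}$ with an edge deleted}

\begin{prop}\label{prop:K44e}
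    $K_{4,4} \setminus e$ is tame, and $d(K_{4,4} \setminus e) = 9$.
\end{prop}
\begin{proof}
    $K_{4,4}$ has $18$ pairs of disjoint cycles, each using half of the edges.
    By symmetry, nine pairs miss $e$.

    Write the generators as $x_{ij}$ for $i,j \in V$, with $x_{00}=1$. For
    $\alpha,\beta \in V$, let
    \begin{equation*}
        r_i(\alpha) = x_{ij} x_{i,j+\alpha}, \qquad
        c_j(\beta) = x_{ij} x_{i+\beta,j}.
    \end{equation*}
    By the row and column relations, $r_i(\alpha)$ does not depend on $j$,
    $c_j(\beta)$ does not depend on $i$, and $r_i$ and $c_j$ are homomorphisms
    from $V$. These elements generate the group, since
    $x_{ij} = c_0(i) r_i(j)$. We also have
    \begin{equation}\label{eq:swap}
        r_i(\alpha)\, c_j(\beta) = x_{i,j+\alpha}\, x_{i+\beta,j}
            = c_{j+\alpha}(\beta)\, r_{i+\beta}(\alpha).
    \end{equation}
    Let $R$ be the subgroup of all products
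    $r_{i_1}(\alpha_1) \cdots r_{i_k}(\alpha_k)$ with $\sum \alpha_l = 0$, and
    define $S$ in the same way from the $c_j$. By \eqref{eq:swap}, conjugating
    such a product by $c_j(\beta)$ adds $\beta$ to each index $i_l$. It follows
    that $R$ is normal, and that $S$ centralizes $R$.

    Apply Schreier's lemma to the sum map $V*V*V*V \arr V$, with transversal
    given by the $r_0(\alpha)$. This shows that $R$ is generated by the nine
    elements $r_i(\alpha) r_0(\alpha)$ with $i,\alpha \neq 0$. As $x_{00}=1$,
    \begin{equation*}
        r_i(\alpha) r_0(\alpha) = x_{i0} x_{i\alpha} x_{0\alpha}
            = c_0(i)\, c_\alpha(i) \in S.
    \end{equation*}
    So $R \leq S$, and $R = S$ by symmetry. Therefore $R$ is abelian of rank at
    most nine. Modulo $R$, the elements $r_i(\alpha)$ and $c_j(\beta)$ do not
    depend on $i$ and $j$, and they commute by \eqref{eq:swap}. So the quotient
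    by $R$ is finite and abelian.
\end{proof}

\subsection{The Petersen graph}

\begin{prop}\label{prop:Petersen}
    The Petersen graph $G$ is tame, and $d(G)=6$.
\end{prop}
\begin{proof}
    The twelve $5$-cycles of $G$ form its six pairs of disjoint cycles. Fix one
    pair $\{C,C'\}$. Let $p_0,\ldots,p_4$ be the generators of the edges joining
    $C$ to $C'$, in order around $C$, and let $Q$ be the subgroup they generate.
    By Lemma \ref{lem:around}, it suffices to show that $Q$ is polycyclic with
    $\hl(Q) \leq 5$.

    Each $p_i$ is the product of the two cycle edges at either of its ends.
    Multiplying around $C$ and around $C'$ gives
    \begin{equation*}
        p_0 p_1 p_2 p_3 p_4 = 1 = p_0 p_2 p_4 p_1 p_3.
    \end{equation*}
    Set $z = p_0$, $g = p_2 p_3$, and $h = p_1 p_4$. The two relations say that
    $z = p_1 g p_4 = p_3 h p_2$. From these expressions we read off the
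    conjugates $p_i w p_i$ for $w = g,h,z$:
    \begin{equation*}
        \begin{array}{c|cccc}
            w & p_1 & p_2 & p_3 & p_4 \\ \hline
            g & z h^{-1} & g^{-1} & g^{-1} & h^{-1} z \\
            h & h^{-1} & g z & z g & h^{-1} \\
            z & g h^{-1} & g h & h g & h^{-1} g
        \end{array}
    \end{equation*}
    So $N = \langle g,h,z \rangle$ is normal in $Q$. The quotient $Q/N$ is
    generated by the images of $p_1$ and $p_2$, and is therefore a quotient of
    $\Dih_\infty$.

    The last row of the table shows that $(gh)^2 = (gh^{-1})^2 = 1$. Hence
    \begin{equation*}
        h g^2 h^{-1} = (hgh)(h^{-1} g h^{-1}) = g^{-2}, \qquad
        g h^2 g^{-1} = (ghg)(g^{-1} h g^{-1}) = h^{-2}.
    \end{equation*}
    Conjugating the first identity by $p_2$ and the second by $p_4$, we find
    that $z$ inverts both $g^2$ and $h^2$. Thus $\langle g^2 \rangle$ and
    $\langle h^2 \rangle$ are normal in $N$. So are their respective conjugates
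    by $p_1$ and $p_2$, namely $\langle (zh^{-1})^2 \rangle$ and
    $\langle (gz)^2 \rangle$. Modulo these four cyclic normal subgroups, $g$,
    $h$, and $z$ commute and square to $1$. We conclude that $N$ is polycyclic
    with $\hl(N) \leq 4$.
\end{proof}

\section{Excluded minors for amenability}\label{sec:thin}

We now reduce thin graphs to the two examples of Section \ref{sec:tame}.

\subsection{Disjoint cycles in thin graphs}

In this subsection and the next, $G$ is a thin graph with minimum degree at
least three and with two disjoint cycles. Note that an induced subtree of $G$
with $k$ vertices has at least $k+2$ edges leaving it.

\begin{lemma}\label{lem:spanning}
    If $C$ and $C'$ are disjoint cycles of $G$, then both are chordless, and
    $V(G) = V(C) \cup V(C')$. In particular, $G$ is connected.
\end{lemma}
\begin{proof}
    The only cycle in $G \setminus V(C')$ is $C$, and the only cycle in
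    $G \setminus V(C)$ is $C'$. So there are no chords. For the same reason, a
    component of $G \setminus V(C \cup C')$ would be a tree with at most one
    edge to $C$ and at most one edge to $C'$. This contradicts the degree bound.
\end{proof}

We call the edges between $C$ and $C'$ \emph{cross edges}.

\begin{lemma}\label{lem:K35}
    $K_{3,5}$ is not a minor of $G$.
\end{lemma}
\begin{proof}
    Suppose otherwise, and take $n \geq 5$ maximal such that $K_{3,n}$ is a
    minor. Since $G$ is connected, the branch sets can be chosen to partition
    $V(G)$. Call the three branch sets $A_1,A_2,A_3$ on one side \emph{hubs},
    and the other $n$ \emph{rows}. Any two hubs and three rows together contain
    two cycles. As $G$ is thin, the union of any hub and any two rows induces a
    forest. Consequently each branch set induces a tree, there is exactly one
    edge between each hub and each row, and there are no edges between rows.
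    Three edges leave each row, so each row is a single vertex.

    If all hubs were single vertices, then every cycle would contain two of
    them, and $G$ would not have two disjoint cycles. So we may assume that some
    edge splits the tree on $A_1$ into subtrees $X$ and $Y$. Label them so that
    $Y$ is adjacent to at least three rows. For $\{j,k\} = \{2,3\}$, the union
    of $Y$, $A_k$, and the rows adjacent to $Y$ contains two cycles. Hence the
    union of $X$, $A_j$, and the rows adjacent to $X$ induces a forest.

    At least two edges leave $X$ besides the edge to $Y$. By the last paragraph,
    no two of them go to rows, to a row and a hub, or to the same hub. So $X$ is
    adjacent to $A_2$ and $A_3$, and to no row. Taking $Y$ as a hub and $X$ as a
    new row gives a $K_{3,n+1}$ minor, a contradiction.
\end{proof}

\begin{lemma}\label{lem:count}
    Suppose that a shortest cycle $D$ of $G$ has length at most three and is
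    disjoint from another cycle $D'$. Then $d(G) \leq 10$.
\end{lemma}
\begin{proof}
    By Lemma \ref{lem:spanning}, any pair in $\Pi(G)$ other than $\{D,D'\}$
    partitions $V(G)$ and splits $V(D)$ nontrivially. If $D$ is a loop, this
    gives $d(G)=1$. Otherwise, one cycle of such a pair consists of a single
    vertex $u \in V(D)$ and an arc $I$ of $D'$. The other consists of
    $D \setminus u$ and the complementary arc. Both arcs are nonempty, since $D$
    is a shortest cycle. Let $d_u$ be the number of arcs $I$ arising in this way
    for $u$. Then $d(G) = 1 + d_u$ if $D$ has length two, and
    $d(G) = 1 + \sum_{u} d_u$ if $D$ has length three.

    Say that $k_u$ of the edges between $D$ and $D'$ are incident to $u$, and
    $l_u$ are not. The two cycles are chordless. So exactly two edges of the
    first kind meet $I$, and they meet it at its ends. The same holds for edges
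    of the second kind and the complementary arc. After orienting $D'$, each of
    these arcs is determined by its first vertex, and also by its last vertex.
    Hence $d_u \leq \min(k_u,l_u)$, and each vertex of $D'$ lies in at most two
    of the arcs $I$. Each $I$ meets $l_u-2$ edges of the second kind, so
    $d_u (l_u-2) \leq 2 l_u$.

    It follows that $d_u \leq 3$ unless $d_u = l_u = 4$. This proves the lemma,
    except when $D$ is a triangle $uvw$ with $d_u = l_u = 4$. In that case
    $d_v + d_w \leq k_v + k_w = 4$, so $d(G) \leq 9$.
\end{proof}

\subsection{Thin graphs without short cycles}

\begin{prop}\label{prop:girth4}
    If $G$ has no cycle of length at most three, then $G$ is a subgraph of
    $K_{4,4}$ or a minor of the Petersen graph.
\end{prop}
\begin{proof}
    Fix disjoint cycles $C$ and $C'$. We can describe $G$ by numbering the
    vertices of $C'$ cyclically, and listing the neighbours in $C'$ of the
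    successive vertices of $C$. The Petersen graph is $(3,1,4,2,0)$. Contracting
    an edge of $C$ gives $(3,1,4,\{2,0\})$, and then contracting the edge $34$
    gives $(3,1,3,\{2,0\})$. Deleting the cross edge at $0$ from the Petersen
    graph, and suppressing its ends, gives $(3,1,4,2)$.

    Let $\mu$ be the number of cross edges. Give each vertex the weight
    $w(v) = \deg(v)-2 \geq 1$, which is its number of cross edges. Then
    $w(C) = w(C') = \mu = |E(G)|-|V(G)|$. If $Z$ is a chordless cycle of length
    $\ell$, then $G \setminus V(Z)$ has $|V(G)|-\ell$ vertices and
    $|E(G)|-\ell-w(Z)$ edges. Since $G$ is thin,
    \begin{equation}\label{eq:weight}
        w(Z) \geq \mu.
    \end{equation}
    If equality holds, then $G \setminus V(Z)$ contains a cycle, and so is a
    cycle by Lemma \ref{lem:spanning}. The vertex set of any cycle contains that
    of a chordless one, so \eqref{eq:weight} holds for all cycles.

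    \emph{All weights are at most two.} Suppose $u \in V(C)$ has weight
    $k \geq 2$. Removing its neighbours from $C'$ leaves $k$ nonempty arcs,
    which we call gaps. Each gap $I$, together with $u$ and the two neighbours
    of $u$ bounding $I$, forms a chordless cycle $Z_I$. By \eqref{eq:weight},
    the part of $C'$ outside $Z_I$ has weight at most $k$. That part contains
    $k-2$ neighbours of $u$ and $k-1$ gaps, so $k \leq 3$. If $k=3$, then $C'$
    is a hexagon with all weights one, and $\mu=6$. Then $C \setminus u$ is a
    path of three vertices of weight one, matched to the three gaps. Two
    consecutive vertices of this path lie on a $5$-cycle of weight $5$,
    contradicting \eqref{eq:weight}. So $k=2$, and each gap has weight at most
    two. The same argument applies to vertices of $C'$.

    \emph{Case 1: all weights are one.} Both cycles have length $\mu \geq 4$.
    By \eqref{eq:weight}, the partners of consecutive vertices of $C$ are at
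    distance at least $\mu-3$ in $C'$. Hence $\mu \leq 6$. If $\mu=6$, then
    these partners are always antipodal, so the first and last of three
    consecutive vertices have the same partner, which is impossible. If $\mu=5$,
    then $G$ is the Petersen graph. If $\mu=4$, then $G$ is $(3,1,4,2)$ or the
    cube, and the cube is a subgraph of $K_{4,4}$.

    \emph{Case 2: both cycles have length four, and some weight is two.} We may
    assume that $C = (v_1,v_2,v_3,u)$, that $C' = (0,1,2,3)$, and that $u$ is
    adjacent to $0$ and $2$. As there are no triangles, $v_1$ and $v_3$ have
    only odd neighbours in $C'$. If $v_2$ has only even neighbours, then $G$ is
    a subgraph of $K_{4,4}$. Otherwise we may assume that $v_2$ is adjacent to
    $1$. The absence of triangles then forces $G = (3,1,3,\{2,0\})$.

    \emph{Case 3: some cycle has length at least five, and some weight is two.}
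    Say $C'$ has length at least five. If all weights on $C$ are one, then some
    vertex of $C'$ has weight two, and $C$ is longer than $C'$. After exchanging
    the cycles if necessary, we may therefore assume that some $u \in V(C)$ has
    weight two, and that $C'$ has length at least five.

    Let $i$ and $j$ be the neighbours of $u$ in $C'$. One gap $I$ consists of
    two vertices $x,y$ of weight one, occurring in the order $i,x,y,j$. Let $I'$
    be the other gap. The cycle $Z_{I'}$ has weight $\mu$, so its complement is
    a cycle. Hence the path $C \setminus u$ has ends $a$ and $c$, where $a$ is
    adjacent to $x$ and $c$ is adjacent to $y$. In the same way, if $w(I')=2$,
    then the two cross edges at $I'$ end at $a$ and $c$.

    Suppose that an interior vertex $v$ of $C \setminus u$ is adjacent to $j$.
    The cycle running along this path from $v$ to $c$, and then through $y$ and
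    $j$, has weight at most $(\mu-2-w(a))+3$. So $w(a)=1$. The cycle $u,a,x,i$
    now has weight $w(i)+4$, while $\mu = w(i)+4+w(I')$. This contradicts
    \eqref{eq:weight}. By symmetry, no interior vertex is adjacent to $i$.

    Thus every cross edge at an interior vertex of $C \setminus u$ goes to $I'$.
    There is at least one interior vertex, so $w(I')=1$ and there is exactly
    one. Finally, $i$ and $j$ are not adjacent to $a$ or $c$, since this would
    create a triangle with $u$. So $G = (3,1,4,\{2,0\})$.
\end{proof}

\subsection{Removing short cycles}

\begin{prop}\label{prop:main}
    Let $G$ be a thin graph, possibly with loops, which avoids $K_{3,6}$ and
    $K_{4,4}$. Then $G$ is tame and $d(G) \leq 10$.
\end{prop}
\begin{proof}
    We use induction on the dimension of the cycle space of $G$. If $d(G)=0$,
    then $\Gamma(G)$ is a finite $2$-group by Theorem \ref{thm:finite} and the
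    remark following it, so $G$ is tame. Assume that $d(G)>0$.

    Repeatedly delete vertices of degree at most one, and suppress vertices of
    degree two which do not carry a loop. This preserves the hypotheses, the
    dimension of the cycle space, $\Gamma(G)$, and $d(G)$. If some component is
    now a single loop, then the rest of $G$ is also a single loop, by thinness.
    In this case $\Gamma(G) = \Dih_\infty$ and $d(G)=1$. So we may assume that
    $G$ has minimum degree at least three.

    Let $D$ be a shortest cycle. If $D$ has length at least four, then by
    Proposition \ref{prop:girth4}, $G$ is a subgraph of $K_{4,4} \setminus e$ or
    one of the listed minors of the Petersen graph. So $G$ is tame with
    $d(G) \leq 9$, by Lemma \ref{lem:tameminor} and Propositions
    \ref{prop:K44e} and \ref{prop:Petersen}.

    Suppose $D$ has length at most three. Form $G'$ by deleting the edges of
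    $D$, and adding a new vertex $y$ joined to each vertex of $D$. The cycle
    space of $G'$ has dimension one less than that of $G$. We check the
    remaining hypotheses for $G'$.

    Given a cycle of $G'$ through $y$, replace its two edges at $y$ with an edge
    of $D$ having the same ends, using a fixed choice if $D$ has length two.
    Leave the other cycles unchanged. This maps the cycles of $G'$ injectively
    to cycles of $G$ other than $D$, and preserves disjointness. So $G'$ is
    thin, and
    \begin{equation}\label{eq:dcompare}
        d(G') \leq \#\{\pi \in \Pi(G) : D \notin \pi\}.
    \end{equation}
    Next, suppose $K_{4,4}$ or $K_{3,6}$ is a minor of $G'$. Deleting $y$, or
    contracting an edge at $y$, turns $G'$ into a subgraph of $G$. Since $G$
    avoids both graphs, $\{y\}$ must be a branch set. As $\deg(y) \leq 3$, the
    minor is $K_{3,6}$, and $G' \setminus y$ has a $K_{3,5}$ minor. This
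    contradicts Lemma \ref{lem:K35}. By induction, $G'$ is tame and
    $d(G') \leq 10$.

    Define a homomorphism $\Gamma(G') \arr \Gamma(G)$ by sending the generator
    of the edge $yv$ to the product of the two edges of $D$ at $v$ (which is $1$
    if $D$ is a loop), and fixing the other generators. The relations at
    vertices other than $y$ are clearly preserved. The relations at $y$ are
    preserved because any two edges of $D$ share a vertex, and therefore
    commute. The image contains $Q_D$. So $Q_D$ is polycyclic, with
    $\hl(Q_D) \leq d(G')$.

    If $G \setminus V(D)$ is a forest, then $Q_D$ has index at most two by Lemma
    \ref{lem:around}(a). Hence $\Gamma(G)$ is polycyclic, and
    $\hl(\Gamma(G)) \leq d(G') \leq d(G)$. So $G$ is tame, both inequalities are
    equalities, and $d(G) \leq 10$.

    Otherwise, Lemma \ref{lem:spanning} shows that $D$ is chordless and
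    $G \setminus V(D)$ is a cycle. By Lemma \ref{lem:around}(b) and
    \eqref{eq:dcompare}, $\Gamma(G)$ is polycyclic and
    $\hl(\Gamma(G)) \leq d(G')+1 \leq d(G)$. So $G$ is tame, and $d(G) \leq 10$
    by Lemma \ref{lem:count}.
\end{proof}

\subsection{Proofs of the characterizations}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Part (a) follows from (F1), Lemma \ref{lem:notthin}, and Proposition
    \ref{prop:large}, since $\Gamma(G)$ is a quotient of $\Gamma(G,b)$.

    If $G$ avoids $\mcF$, then it is thin by Lemma \ref{lem:notthin}. So it is
    tame with $d(G) \leq 10$ by Proposition \ref{prop:main}. Hence $\Gamma(G,b)$
    is polycyclic, and the composite
    $\Gamma(G,b) \arr \Gamma(G) \arr \Dih_\infty^{d(G)}$ has finite kernel and
    finite index image. A torsion-free finite index subgroup of $\Gamma(G,b)$
    embeds under this map, which gives part (b).
\end{proof}

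The graph $K_6$ is thin, has too few vertices to contain $K_{3,6}$ or $K_{4,4}$,
and has ten pairs of disjoint triangles. So the bound in part (b) is sharp. To
see that $\mcF$ is minimal, note first that each proper minor of one of the three
disconnected members is planar and thin. The graph $K_{4,4}$ is thin and has
fewer vertices than $K_{3,6}$. Finally, $K_{3,6}$ is the only member without two
disjoint cycles.

\begin{proof}[Proof of Corollaries \ref{cor:amenable} and \ref{cor:T}]
    The properties in Corollary \ref{cor:amenable} hold for virtually abelian
    polycyclic groups, and fail for large groups. If $\Gamma(G,b)$ is finite,
    then it has property (T), and it is nilpotent because it is a $2$-group. If
    it is infinite, then by Theorem \ref{thm:main} it is large or $d(G)>0$, and
    in the latter case it maps onto $\Dih_\infty$. Either way it is not
    nilpotent. It also has a finite index subgroup mapping onto $\Z$, so it does
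    not have property (T). The last equivalence is Theorem \ref{thm:finite}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:virtual}]
    Suppose some large group has $\mpP$. Then so does $F_2$, hence every free
    group of finite rank, and hence every finitely generated group. This is
    excluded. By Theorem \ref{thm:main}, $\Gamma(G,b)$ has $\mpP$ exactly when
    $G$ avoids $\mcF$ and $\Z^{d(G)}$ has $\mpP$. Take $k \leq 10$ maximal such
    that $\Z^k$ has $\mpP$.
\end{proof}

\section{A group with no complete rewriting system}\label{sec:rewriting}

Squier proved that a monoid presented by a finite complete rewriting system is
of type $\FP_3$ \cite{Squ87}. If a group $\Phi$ is of type $\FP_3$, then
$H^3(\Phi;\Z_2)$ is finite-dimensional. We construct a graph for which this
fails. The construction is modelled on Stallings' finitely presented group with
infinitely generated third homology \cite{Sta63}.

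Let $X$ consist of a $4$-cycle $w_1 w_2 w_3 w_4$, a triangle $h_1 h_2 h_3$, and
the three edges $w_i h_i$. Let $G_*$ consist of two copies of $X$, with four more
edges joining each of $h_1,h_2,h_3,w_4$ to its copy. This graph has $14$ vertices
and $24$ edges.

\begin{proof}[Proof of Theorem \ref{thm:rewriting}]
    Let $\Gamma = \Gamma(G_*)$. Since $\Gamma$ is a retract of $\Gamma(G_*,0)$,
    it suffices to show that $H^3(\Gamma;\Z_2)$ is infinite-dimensional.

    In the first copy of $X$, let $e_0,\ldots,e_3$ be the generators of the
    $4$-cycle, where $e_{i-1}$ and $e_i$ meet at $w_i$ and $e_4=e_0$. The
    generator of $w_i h_i$ is $\alpha_i = e_{i-1} e_i$. Let $\delta_{ij}$ be the
    generator of $h_i h_j$. The three $\delta_{ij}$ commute with each other, and
    $\delta_{ij}$ commutes with $\alpha_i$ and $\alpha_j$. Both $e_0$ and $e_2$
    commute with both $e_1$ and $e_3$. So the elements
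    \begin{equation*}
        u = \alpha_2 \alpha_1 = e_2 e_0 \quad \text{and} \quad
        v = \alpha_3 \alpha_2 = e_3 e_1
    \end{equation*}
    commute. Moreover $\delta_{12}$ commutes with $u$, $\delta_{23}$ commutes
    with $v$, and $\delta_{13}$ commutes with $vu = \alpha_3 \alpha_1$. For
    $l \geq 1$, it follows that
    \begin{equation*}
        \gamma_l := u^l \delta_{13} u^{-l} = v^{-l} \delta_{13} v^l.
    \end{equation*}
    By the first expression $\gamma_l$ commutes with $\delta_{12}$, and by the
    second it commutes with $\delta_{23}$. We get homomorphisms
    $\iota_l : \Z_2^3 \arr \Gamma$ sending the standard basis to
    $\delta_{12}, \delta_{23}, \gamma_l$.

    Let $W$ be the group of isometries of the plane generated by reflections in
    the lines $x=0$, $y=0$, $x=1$, and $y=1$. Let $M$ be the $\Z_2$-vector space
    whose basis is the set of all lines in the plane. We define
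    $\phi : \Gamma \arr M \rtimes W$ in the same way on both copies of $X$. Send
    $e_0,e_1,e_2,e_3$ to the four reflections, in the order listed. Then
    $\alpha_1,\alpha_2,\alpha_3$ go to the half-turns about $(0,0)$, $(1,0)$,
    and $(1,1)$. Send $\delta_{ij}$ to the line $L_{ij} \in M$ through the
    centres of the $i$th and $j$th half-turns. These two half-turns preserve
    $L_{ij}$, so the images of the edges of $X$ at any one vertex are commuting
    involutions. Send each of the four joining edges to the product of the
    images of the other edges at either of its ends. All the defining relations
    of $\Gamma$ hold.

    The line $L_{12}$ is $y=0$, the line $L_{23}$ is $x=1$, and $\phi(u)$ is
    translation by $(2,0)$. So $\phi(\gamma_l)$ is the line $y = x-2l$. These
    three lines bound a triangle of area $(2l-1)^2/2$.

    For $k \geq 1$, define a trilinear form $\beta_k : M^3 \arr \Z_2$ on the
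    basis as follows. Set $\beta_k(L,L',L'')=1$ if $L$ is horizontal, $L'$ is
    vertical, and the three lines bound a triangle of area $(2k-1)^2/2$. Set it
    to $0$ otherwise. This form is $W$-invariant. Let $m : \Gamma \arr M$ be the
    first coordinate of $\phi$, which is a $1$-cocycle for the action of
    $\Gamma$ through $W$. Applying $\beta_k$ to $m \cup m \cup m$ gives a class
    $c_k \in H^3(\Gamma;\Z_2)$, represented by
    \begin{equation*}
        (g_1,g_2,g_3) \mapsto
        \beta_k\big(m(g_1),\ g_1 m(g_2),\ g_1 g_2 m(g_3)\big).
    \end{equation*}
    Write $H^*(\Z_2^3;\Z_2) = \Z_2[\xi_1,\xi_2,\xi_3]$. The image of
    $\phi \iota_l$ lies in $M$, and
    $m \iota_l = \xi_1 L_{12} + \xi_2 L_{23} + \xi_3 \phi(\gamma_l)$. Therefore
    $\iota_l^* c_k$ is $\xi_1 \xi_2 \xi_3 \neq 0$ if $k=l$, and is $0$ if
    $k \neq l$. So the classes $c_k$ are linearly independent.
\end{proof}

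\section{Open problems}\label{sec:open}

The rewriting problem in \cite{PRSS} was motivated by the following question,
which we have not been able to answer.

\begin{problem}
    Does every graph incidence group have a decidable word problem?
\end{problem}

Theorem \ref{thm:main} gives a positive answer for graphs avoiding $\mcF$.
Theorem \ref{thm:rewriting} shows that a positive answer in general cannot come
from finite complete rewriting systems. It cannot come from automatic structures
or from geometric actions on CAT(0) spaces either, since each of these implies
type $\FP_3$.

The criterion in Corollary \ref{cor:virtual} is explicit for every $k$, but we
have written it as a list of forbidden minors only in the extreme cases $k=0$ and
$k=10$.

\begin{problem}
    For $1 \leq k \leq 9$, list the forbidden minors for the class of graphs $G$
    which avoid $\mcF$ and have $d(G) \leq k$.
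\end{problem}

\begin{thebibliography}{PRSS}

\bibitem[Ark12]{Ark12}
A.~Arkhipov.
\newblock Extending and characterizing quantum magic games.
\newblock arXiv:1209.3819, 2012.

\bibitem[CLS17]{CLS17}
R.~Cleve, L.~Liu, and W.~Slofstra.
\newblock Perfect commuting-operator strategies for linear system games.
\newblock {\em J. Math. Phys.}, 58:012202, 2017.

\bibitem[DS26]{DS26}
J.~van Dobben de Bruyn and W.~Slofstra.
\newblock An Adian--Rabin theorem for quantum automorphism groups of graphs.
\newblock arXiv:2610.40590, 2026.

\bibitem[GS93]{GS93}
J.~R.~J. Groves and G.~C. Smith.
\newblock Soluble groups with a finite rewriting system.
\newblock {\em Proc. Edinburgh Math. Soc.}, 36:283--288, 1993.

\bibitem[IPS96]{IPS96}
A.~A. Ivanov, D.~V. Pasechnik, and S.~V. Shpectorov.
\newblock Non-abelian representations of some sporadic geometries.
\newblock {\em J. Algebra}, 181:523--557, 1996.

\bibitem[Lov65]{Lov65}
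L.~Lov\'asz.
\newblock On graphs not containing independent circuits.
\newblock {\em Mat. Lapok}, 16:289--299, 1965.

\bibitem[Mei97]{Mei97}
T.~Meixner.
\newblock Extending the dual of the Petersen graph.
\newblock {\em Bull. Belg. Math. Soc. Simon Stevin}, 4, 1997.

\bibitem[PRSS]{PRSS}
C.~Paddock, V.~Russo, T.~Silverthorne, and W.~Slofstra.
\newblock Arkhipov's theorem, graph minors, and linear system nonlocal games.
\newblock arXiv:2205.04645, 2022.

\bibitem[Seg83]{Seg83}
D.~Segal.
\newblock {\em Polycyclic Groups}.
\newblock Cambridge University Press, 1983.

\bibitem[Slo20]{Slo20}
W.~Slofstra.
\newblock Tsirelson's problem and an embedding theorem for groups arising from
  non-local games.
\newblock {\em J. Amer. Math. Soc.}, 33:1--56, 2020.

\bibitem[Squ87]{Squ87}
C.~C. Squier.
\newblock Word problems and a homological finiteness condition for monoids.
\newblock {\em J. Pure Appl. Algebra}, 49:201--217, 1987.

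\bibitem[Sta63]{Sta63}
J.~Stallings.
\newblock A finitely presented group whose 3-dimensional integral homology is
  not finitely generated.
\newblock {\em Amer. J. Math.}, 85:541--543, 1963.

\bibitem[SZ24]{SZ24}
W.~Slofstra and L.-M. Zhang.
\newblock Operator solutions of linear systems and small cancellation.
\newblock arXiv:2412.10305, 2024.

\end{thebibliography}

\end{document}
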